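\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Om}{\Omega}
\newcommand{\om}{\omega}
\newcommand{\pa}{\partial}
\newcommand{\na}{\nabla}
\newcommand{\eps}{\epsilon}
\newcommand{\PV}{\operatorname{PV}}
\newcommand{\diam}{\operatorname{diam}}

\title{On shape optimization for the half-laplacian:\\ a proof by tangent discs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Dalibard and G\'erard-Varet computed the shape derivative of the Dirichlet energy of $(-\Delta)^{1/2}$ in the plane, solved the resulting overdetermined problem, and deduced that smooth minimizers of given area are discs. We give short proofs of all these results, based on M.~Riesz's formula in a disc tangent to the boundary. They use no harmonic extension, no Hopf or corner subsolution, and no boundary regularity beyond the elementary square root bound. The symmetry theorem is obtained for $\mathcal C^2$ sets, connected or not.
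\end{abstract}

\section{Introduction}

Let $L=(-\Delta)^{1/2}$ and $f\in\mathcal C^\infty(\R^2)$. Throughout the article, $\Om$ is a nonempty bounded open subset of $\R^2$. The solution $u=u_{\Om,f}$ of
\begin{equation}\label{EL}
Lu=f\ \text{ in }\Om,\qquad u=0\ \text{ in }\Om^c
\end{equation}
is the minimizer in the definition of the energy
$$
J_f(\Om):=\inf_{\substack{v\in H^{1/2}(\R^2)\\ v|_{\Om^c}=0}}\Big(\frac12\langle Lv,v\rangle-\int fv\Big)=-\frac12\int f\,u_{\Om,f}.
$$
For $f=1$ we write $J$ and $u_\Om$. Motivated by drag reduction in microchannels, Dalibard and G\'erard-Varet \cite{DGV} determined the smooth sets of given area that minimize $J$. As for the laplacian, there are two steps: a shape derivative, and a symmetry theorem in the spirit of Serrin \cite{Se}. Our purpose is to give elementary proofs of both.

We denote by $n$ the outward unit normal, and by $d$ the signed distance to $\pa\Om$, positive in $\Om$. The first step reads as follows.

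\begin{theorem}\label{thm:shape}
Let $\Om$ be of class $\mathcal C^\infty$, and let $(\phi_t)$ be the flow of $\zeta\in\mathcal C_0^\infty(\R^2,\R^2)$.
\begin{enumerate}
\item At each $p\in\pa\Om$, the quotient $u_{\Om,f}(x)/\sqrt{d(x)}$ has a limit $\pa_n^{1/2}u_{\Om,f}(p)$ as $x\to p$ in $\Om$.
\item This limit is a $\mathcal C^1$ function of $p$.
\item The map $t\mapsto J_f(\phi_t(\Om))$ is differentiable at $0$, and
$$
\frac{d}{dt}J_f(\phi_t(\Om))_{|t=0}=-\frac\pi8\int_{\pa\Om}(\pa_n^{1/2}u_{\Om,f})^2\,\zeta\cdot n\,d\sigma .
$$
\end{enumerate}
\end{theorem}

It yields an optimality condition.

\begin{corollary}\label{cor:opt}
If $\Om$ minimizes $J$ among the $\mathcal C^\infty$ sets of area $1$, then $\pa_n^{1/2}u_\Om$ is equal to a constant $c_0\ge0$ on the whole of $\pa\Om$.
\end{corollary}

The second step is that this condition characterizes discs.

\begin{theorem}\label{thm:serrin}
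Let $\Om$ be of class $\mathcal C^2$, not necessarily connected. If for some constant $c_0$ the system
\begin{equation}\label{over}
Lu=1\ \text{ in }\Om,\qquad u=0\ \text{ in }\Om^c,\qquad \pa_n^{1/2}u=c_0\ \text{ on }\pa\Om
\end{equation}
has a solution $u\in H^{1/2}(\R^2)$, then $\Om$ is a disc.
\end{theorem}

The last two statements combine into

\begin{corollary}\label{cor:disc}
Every minimizer of $J$ among the $\mathcal C^\infty$ sets of area $1$ is a disc.
\end{corollary}

Two comments on these statements are in order. In \cite{DGV}, Theorem \ref{thm:serrin} and Corollary \ref{cor:disc} are proved for connected $\mathcal C^\infty$ sets. Also, $\pa_n^{1/2}u(p)$ is defined there with $|(x-p)\cdot n(p)|$ in place of $d(x)$. That limit has to be understood non-tangentially, since otherwise it fails to exist even for a disc, and then it agrees with ours.

\medskip
Let us review the known proofs. Those of \cite{DGV} start from the asymptotic theory of crack problems \cite{CDD}. The shortest proof of the symmetry theorem that we know is due to Fall and Jarohs \cite{FJ}, and covers all orders and dimensions, as well as disconnected sets. Besides a maximum principle for odd functions, it has three ingredients: a Hopf lemma, a corner lemma, each with its own subsolution, and the $\mathcal C^1$ regularity of $u/\sqrt d$ up to the boundary. The last one is a hypothesis in the revised version of \cite{FJ}; see also \cite{JKS}, and \cite{Ba} for a weaker substitute. For sets smoother than $\mathcal C^2$ it is supplied by the higher regularity theories of \cite{Gr,AR}. An approach by continuous Steiner symmetrization is proposed in \cite{DM} for convex sets.

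We replace these three ingredients by Riesz's formula in a tangent disc. Folded across the critical line, the formula gives a single inequality that contains both the Hopf lemma and the corner lemma. It also gives $u/\sqrt d=c_0+O(d)$ in a few lines. Along a fixed ray issuing from the corner, this falls just short of a contradiction. However, \emph{the lower bound grows when the ray is tilted towards the tangent, and the upper bound does not}. Thus no derivative of $u/\sqrt d$ is needed.

We keep from \cite{FJ} the use of the maximum principle directly at the critical position, here in the pointwise form of \cite{CLL}. The Poisson kernel of a symmetric ball is folded in \cite[Section 2]{CDPPV} to prove a Harnack inequality, and explicit kernels of balls also underlie the Hopf lemma of \cite{DSV}. The final convexity argument appears in \cite{Ba}.

As for the shape derivative, \cite{DGV} and its generalization \cite{DFW} go through long estimates of a commutator with a cut-off function. We follow instead the shorter reciprocity argument of Muratov, Novaga and Ruffini \cite{MNR}, see also \cite{Zh}, which is in essence Irwin's crack closure computation \cite{Ir}. That argument needs the stability of $\pa_n^{1/2}u$ under perturbation of the domain, obtained in those works from uniform H\"older estimates for $u/\sqrt d$ and a compactness argument. Here the stability, the existence of $\pa_n^{1/2}u$ and its $\mathcal C^1$ regularity all come from Riesz's formula.

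\medskip
Section \ref{sec:prelim} lists the classical facts that we use and proves the boundary expansion. Theorem \ref{thm:shape} and Corollary \ref{cor:opt} are proved in Section \ref{sec:shape}. Theorem \ref{thm:serrin} is proved in Section \ref{sec:planes}, which is independent of Section \ref{sec:shape}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Reminders on the half-laplacian}

If $v$ is bounded, then on any open set where $v$ is smooth, the distribution $Lv$ is the continuous function
\begin{equation}\label{PV}
Lv(x)=\frac1{2\pi}\PV\int_{\R^2}\frac{v(x)-v(y)}{|x-y|^3}\,dy .
\end{equation}
As our sets are bounded, we may assume that $f$ has compact support. Its Riesz potential $F=\frac1{2\pi|x|}*f$ is smooth and solves $LF=f$ in $\R^2$. Each derivative of $F$, and $F$ itself, is $O((1+|x|)^{-1})$.

Our main tool is the Poisson formula of M.~Riesz \cite{Ri}, combined with the explicit solution of $Lv=1$ in a disc \cite{Ge}. See \cite{Bu} for elementary proofs, and \cite{BB} for distributional solutions.

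\begin{theorem}\label{thm:riesz}
Let $v\in L^\infty(\R^2)$ satisfy $Lv=\lambda$ in an open set $U$, where $\lambda$ is a constant. Then $v$ is smooth in $U$. If moreover $v$ is continuous on $\R^2$, then for every disc $B=B(a,r)\subset U$, with $\om(x):=r^2-|x-a|^2$,
\begin{equation}\label{riesz}
\frac{\pi^2\,v(x)}{\sqrt{\om(x)}}=2\pi\lambda+\int_{B^c}\frac{v(y)\,dy}{|x-y|^2\sqrt{-\om(y)}},\qquad x\in B.
\end{equation}
\end{theorem}

The disc may touch $\pa U$, as one sees by exhausting it with concentric discs.

Let $\Om$ be of class $\mathcal C^2$, so that $d$ is $\mathcal C^2$ near $\pa\Om$, and let $\nu=-n$. We call $r>0$ \emph{admissible} if $B(p+r\nu(p),r)\subset\Om$ and $B(p-r\nu(p),r)\subset\Om^c$ for all $p\in\pa\Om$. All small radii are admissible. The last fact we recall is that the solution of \eqref{EL} satisfies
\begin{equation}\label{barrier}
|u|\le C\sqrt{d_+},\qquad C=C(\|f\|_\infty,r,\diam\Om).
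\end{equation}
This follows from the weak comparison principle \cite[Section 2]{RS}. Indeed, outside an exterior disc $B(a,r)$, the function $b=|x-a|^{-2}(|x-a|^2-r^2)_+^{1/2}$, a Kelvin transform of $\sqrt{\om_+}$, satisfies $Lb=\frac{\pi r}2|x-a|^{-3}$, so that $|u|\le Cb$. By Theorem \ref{thm:riesz} applied to $u-F$, the function $u$ is smooth in $\Om$, and by \eqref{barrier} it is continuous on $\R^2$.

\subsection{The Dirichlet problem: behavior at the boundary}

\begin{proposition}\label{prop:exp}
Let $\Om$ be of class $\mathcal C^2$, let $r$ be admissible, and let $u$ solve \eqref{EL}. There is a function $\psi$ on $\pa\Om$ such that, for $p\in\pa\Om$ and $0<\delta\le r/2$,
$$
\left|\frac{u(p+\delta\nu(p))}{\sqrt\delta}-\psi(p)\right|\le
\begin{cases}C\delta&\text{if $f=1$ in $\Om$,}\\ C\sqrt\delta&\text{in general.}\end{cases}
$$
The constant $C$ depends only on $f$, $r$ and an upper bound for $\diam\Om$.
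\end{proposition}

\begin{proof}
Choose coordinates with $p=0$ and $\nu(p)=e_2$. Let $x=\delta e_2$ and $B=B(re_2,r)$, so that $\om(y)=2ry_2-|y|^2$. For $y\notin B$ we have $2ry_2\le|y|^2$, hence
\begin{equation}\label{dist}
|x-y|^2=\delta^2-2\delta y_2+|y|^2\ge\tfrac12(\delta^2+|y|^2).
\end{equation}
The main point is that
\begin{equation}\label{Ilip}
I(x):=\int_{\Om\setminus B}\frac{u(y)\,dy}{|x-y|^2\sqrt{-\om(y)}}\qquad\text{satisfies}\qquad |I(x)-I(0)|\le C\delta .
\end{equation}

A point $y\in\Om\setminus B$ lies outside both tangent discs, so $2r|y_2|\le|y|^2$. Its distance to the exterior one is at most $(|y|^2+2ry_2)/(2r)\le|y|^2/r$. By \eqref{barrier} and \eqref{dist},
$$
|u(y)|\le C|y|,\qquad
\left|\frac{|y|^2}{|x-y|^2}-1\right|=\frac{|2\delta y_2-\delta^2|}{|x-y|^2}\le\frac{2\delta}r+\frac{2\delta^2}{\delta^2+|y|^2}.
$$
The inversion $z=y/|y|^2$ maps $\Om\setminus B$ into the strip $2r|z_2|\le1$. Since $dy=|y|^4dz$ and $-\om(y)=|y|^2(1-2rz_2)$,
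\begin{equation}\label{measure}
\frac{|u(y)|\,dy}{|y|^2\sqrt{-\om(y)}}\le C\,\frac{|y|^2\,dz}{\sqrt{1-2rz_2}} .
\end{equation}
Now $|y|\le\min(\diam\Om,1/|z_1|)$. Therefore $I(0)$ converges absolutely, and
\begin{equation}\label{strip}
|I(x)-I(0)|\le C\int_{-1/(2r)}^{1/(2r)}\frac{dz_2}{\sqrt{1-2rz_2}}\int_\R\Big(\frac{\delta}{1+z_1^2}+\frac{\delta^2}{1+\delta^2z_1^2}\Big)dz_1\le C\delta .
\end{equation}
This proves \eqref{Ilip}. If $f=1$ in $\Om$, formula \eqref{riesz} reads $\pi^2u(x)/\sqrt{\om(x)}=2\pi+I(x)$. As $\om(x)=\delta(2r-\delta)$, the first estimate follows.

For general $f$, apply \eqref{riesz} to $u-F$ and to the constant $1$. We get the same identity, with $2\pi$ replaced by
$$
A(x):=\int_{B^c}\frac{F(x)-F(y)}{|x-y|^2\sqrt{-\om(y)}}\,dy .
$$
By \eqref{dist}, the integrand is dominated by $C\min(|y|,1)|y|^{-2}(-\om(y))^{-1/2}$, which is integrable on $B^c$. So $A(\delta e_2)\to A(0)$ as $\delta\to0$. Since $F$ is Lipschitz, \eqref{riesz} for $v=1$ gives
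$$
|\na A(x)|\le C\int_{B^c}\frac{dy}{|x-y|^2\sqrt{-\om(y)}}=\frac{C\pi^2}{\sqrt{\om(x)}} .
$$
Integrating along the normal, we find $|A(x)-A(0)|\le C\sqrt\delta$. This is the second estimate, with
\begin{equation}\label{psi}
\psi(p)=\frac{\sqrt{2r}}{\pi^2}\int_{B^c}\frac{u(y)+F(0)-F(y)}{|y|^2\sqrt{|y|^2-2ry_2}}\,dy .
\end{equation}
\end{proof}

\section{Shape derivative of the energy}\label{sec:shape}

We first deduce Corollary \ref{cor:opt} from Theorem \ref{thm:shape}. By scaling, $J(\lambda\Om)=\lambda^3J(\Om)$. A minimizer of area $1$ thus minimizes $|\Om|^{-3/2}J(\Om)$ without constraint. Differentiating along $\phi_t$, we get
$$
\int_{\pa\Om}\Big(\frac\pi8(\pa_n^{1/2}u_\Om)^2+\frac32J(\Om)\Big)\zeta\cdot n\,d\sigma=0\qquad\text{for all }\zeta .
$$
Hence $(\pa_n^{1/2}u_\Om)^2$ is constant. Since $u_\Om\ge0$ by the comparison principle, the corollary follows.

\medskip
Theorem \ref{thm:shape} is proved in three steps. We find the leading terms of $u$ inside the domain and of $Lu$ outside it, we insert them into a reciprocity formula, and we finally prove item 2, which is not used before.

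Write $\Om_t=\phi_t(\Om)$, $u_t=u_{\Om_t,f}$ and $u=u_0$. Let $d_t$ and $\nu_t$ be the signed distance and the inward normal of $\Om_t$. For small $t$, the function $d_t(x)$ is smooth in $(t,x)$ near $\pa\Om$, and the sets $\Om_t$ have a common admissible radius. The constants in \eqref{barrier} and in Proposition \ref{prop:exp} are therefore independent of $t$.

\subsection{Expansions of $u_t$ and $Lu_t$}

The next lemma contains item 1 of Theorem \ref{thm:shape}, with $\pa_n^{1/2}u=\psi$.

\begin{lemma}\label{lem:limits}
One has $|Lu_t|\le C|d_t|^{-1/2}$ in $\R^2\setminus\pa\Om_t$. For $p\in\pa\Om$, as $(t,x)\to(0,p)$,
$$
\frac{u_t(x)}{\sqrt{d_t(x)}}\to\psi(p)\quad(x\in\Om_t),\qquad
\sqrt{|d_t(x)|}\,Lu_t(x)\to-\frac{\psi(p)}2\quad(x\notin\overline{\Om_t}).
$$
\end{lemma}

\begin{proof}
Outside $\Om\cap\Om_t$, we have $|u_t-u|\le C\sqrt{|t|}$ by \eqref{barrier}. Inside, $L(u_t-u)=0$, so by \eqref{PV} the function $|u_t-u|$ cannot reach a positive global maximum there. Hence $u_t\to u$ uniformly.

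Fix a small $\delta>0$. For $x\in\Om_t$ with $d_t(x)\le\delta$, let $q$ be the nearest point of $\pa\Om_t$. Proposition \ref{prop:exp}, used at the depths $d_t(x)$ and $\delta$, gives
$$
\frac{u_t(x)}{\sqrt{d_t(x)}}=\frac{u_t(q+\delta\nu_t(q))}{\sqrt\delta}+O(\sqrt\delta).
$$
As $(t,x)\to(0,p)$, the last quotient tends to $u(p+\delta\nu(p))/\sqrt\delta=\psi(p)+O(\sqrt\delta)$. Since $\delta$ is arbitrary, the first limit follows.

For $x\notin\overline{\Om_t}$ and $\eps=|d_t(x)|$, formula \eqref{PV} becomes
$$
\sqrt\eps\,Lu_t(x)=-\frac1{2\pi}\int_{\R^2}\frac{u_t(x+\eps z)}{\sqrt\eps}\,\frac{dz}{|z|^3}.
$$
By \eqref{barrier}, $|u_t(x+\eps z)|/\sqrt\eps\le C(|z|-1)_+^{1/2}$. This proves the bound on $Lu_t$, which is obvious in $\Om_t$. Take $\nu(p)=e_2$. For fixed $z$ we have $d_t(x+\eps z)/\eps\to z_2-1$, so $u_t(x+\eps z)/\sqrt\eps\to\psi(p)(z_2-1)_+^{1/2}$ by the first limit. By dominated convergence and $\int_\R|z|^{-3}dz_1=2/z_2^2$,
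$$
\sqrt\eps\,Lu_t(x)\to-\frac{\psi(p)}\pi\int_1^\infty\frac{\sqrt{z_2-1}}{z_2^2}\,dz_2=-\frac{\psi(p)}2 .
$$
\end{proof}

The first limit shows that $\psi$ is continuous. By compactness, both limits are uniform in $p$.

\subsection{A reciprocity formula and its asymptotic value}

From now on $Lu_t$ stands for the locally integrable function defined off $\pa\Om_t$. We check that no boundary term is lost in this way.

\begin{lemma}\label{lem:recip}
One has $\int u_t\,Lu=\int u\,Lu_t$.
\end{lemma}

\begin{proof}
Let $\varrho_\eps$ be a standard even mollifier supported in $B(0,\eps)$. As $L\varrho_\eps$ is even,
$$
\int u_t\,(u*L\varrho_\eps)=\int u\,(u_t*L\varrho_\eps).
$$
Where $|d|>2\eps$, the function $u*L\varrho_\eps=(Lu)*\varrho_\eps$ is bounded by $C|d|^{-1/2}$, and it tends to $Lu$ pointwise off $\pa\Om$. Where $|d|\le2\eps$, we use \eqref{barrier} and $|L\varrho_\eps(z)|\le C(\eps+|z|)^{-3}$:
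$$
|u*L\varrho_\eps|\le C\int_{\R^2}(\eps+|z|)^{-5/2}dz\le C\eps^{-1/2}\le C|d|^{-1/2}.
$$
The same holds for $u_t$ and $d_t$. We conclude by dominated convergence.
\end{proof}

By this lemma and the equations for $u$ and $u_t$,
\begin{equation}\label{recip}
2J_f(\Om)-2J_f(\Om_t)=\int f(u_t-u)=\int_{\Om_t\setminus\Om}u_t\,(f-Lu)-\int_{\Om\setminus\Om_t}u\,(f-Lu_t).
\end{equation}
For small $t$, the curve $\pa\Om_t$ is a normal graph $\{p+h(p)n(p):p\in\pa\Om\}$, with $h=t\,\zeta\cdot n+O(t^2)$. Up to null sets, the points
$$
x=p+\theta h(p)n(p),\qquad 0<\theta<1,
$$
sweep $\Om_t\setminus\Om$ where $h>0$, and $\Om\setminus\Om_t$ where $h<0$. Along these segments $\na d_t=-n(p)+o(1)$, so that, uniformly as $t\to0$,
$$
|d(x)|=\theta|h|,\qquad |d_t(x)|\sim(1-\theta)|h|,\qquad dx\sim|h|\,d\theta\,d\sigma .
$$
By Lemma \ref{lem:limits}, the last two integrands in \eqref{recip} are respectively
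$$
\Big(\frac{\psi(p)^2}2+o(1)\Big)\sqrt{\frac{1-\theta}\theta}\qquad\text{and}\qquad\Big(\frac{\psi(p)^2}2+o(1)\Big)\sqrt{\frac\theta{1-\theta}} .
$$
Both square roots have integral $\pi/2$ over $(0,1)$. Hence \eqref{recip} equals $\frac\pi4\int_{\pa\Om}\psi^2h\,d\sigma+o(t)$, which is item 3.

\subsection{Regularity of $\pa_n^{1/2}u$}

It remains to prove item 2. Parametrize a component of $\pa\Om$ by arc length, $s\mapsto p(s)$. Let $\tau=p'$ and $\tau'=\kappa\nu$, and set $g_s(y)=p(s)+y_1\tau(s)+y_2\nu(s)$.

Formula \eqref{psi} holds for every admissible $r$. We average it in the variable $b=1/(2r)$, against a smooth probability density $\eta$ with compact support in the admissible range. This gives
$$
\psi(p(s))=\int k(y)\big(F(p(s))-F(g_s(y))\big)dy+\int k(y)\,u(g_s(y))\,dy,
$$
where
$$
k(y)=\frac1{|y|^3}\,\Theta\Big(\frac{y_2}{|y|^2}\Big),\qquad \Theta(\xi)=\frac1{\pi^2}\int_\xi^\infty\frac{\eta(b)\,db}{\sqrt{b-\xi}} .
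$$
The convolution $\Theta$ is smooth and vanishes for large positive $\xi$, and $k$ is even in $y_1$.

The first integral is $\mathcal C^1$ in $s$. Indeed, the $s$-derivative of $F(p(s))-F(g_s(y))$ is $O(\min(|y|,1))$, and $k(y)\min(|y|,1)$ is integrable, as in the proof of Proposition \ref{prop:exp}.

For the second one, take $\chi\in\mathcal C_0^\infty(\frac12,2)$ with $\sum_{\eps\in2^{\mathbb Z}}\chi(\cdot/\eps)=1$ on $(0,\infty)$, and let $k_\eps(y)=\chi(|y|/\eps)k(y)$. The integral is the sum of the smooth functions
$$
I_\eps(s)=\int k_\eps(g_s^{-1}(x))\,u(x)\,dx .
$$
They vanish for large $\eps$, so only small $\eps$ matter. Differentiating the kernel, we find
$$
I_\eps'(s)=\int\ell_\eps(y)\,u(g_s(y))\,dy,\qquad \ell_\eps:=(\kappa y_2-1)\,\pa_1k_\eps-\kappa y_1\,\pa_2k_\eps .
$$
The support of $\Theta$ and the exterior disc confine both integrals to a set $\{\eps/2\le|y|\le2\eps,\ |y_2|\le C\eps^2\}$, of area $O(\eps^3)$. On this set $k_\eps=O(\eps^{-3})$, $\pa_1k_\eps=O(\eps^{-4})$ and $\pa_2k_\eps=O(\eps^{-5})$, so that $\ell_\eps=O(\eps^{-4})$. Moreover
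\begin{equation}\label{taylor}
d(g_s(y))=y_2-\tfrac12\kappa y_1^2+O(\eps^3),
\end{equation}
so $u(g_s(y))=O(\eps)$. Hence $|I_\eps|\le C\eps$ and $|I_\eps'|\le C$, which imply $|I_\eps(s)-I_\eps(s')|\le C\sqrt{\eps|s-s'|}$. Summing over $\eps$, we get $\psi\in\mathcal C^{1/2}$.

With this information, Proposition \ref{prop:exp} and \eqref{taylor} give, on the same set,
$$
u(g_s(y))=\psi(p(s))\,\big(y_2-\tfrac12\kappa y_1^2\big)_+^{1/2}+O(\eps^{3/2}).
$$
The main term is even in $y_1$ and $\ell_\eps$ is odd, so only the remainder contributes to $I_\eps'$. Thus $|I_\eps'|\le C\sqrt\eps$, and $\sum I_\eps'$ converges uniformly. This completes the proof of Theorem \ref{thm:shape}.

\section{Radial symmetry by moving planes}\label{sec:planes}

We now prove Theorem \ref{thm:serrin}. Let $u$ solve \eqref{over}. At a point of $\Om$ where $u$ reached its minimum over $\R^2$, \eqref{PV} would give $Lu\le0$. Hence $u>0$ in $\Om$.

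\subsection{The critical position}

We recall the construction of Alexandrov and Serrin \cite{Se}. Fix a direction, taken as that of $e_1$. A \emph{chord} is a connected component of the intersection of $\Om$ with a horizontal line. Translate $\Om$ so that the infimum of the abscissae of the midpoints of chords is $0$. Let $H=\{x_1>0\}$ and $\check x=(-x_1,x_2)$, and write $\check E$ for the mirror image of a set $E$. A chord containing a point $x$ with $x_1<0$ also contains $\check x$. Therefore
\begin{equation}\label{cap}
\check\Om\cap H\subset\Om .
\end{equation}

Along a suitable minimizing sequence of chords, the right endpoints converge to some $P\in\pa\Om$ with $P_1\ge0$, and the left endpoints to $\check P\in\pa\Om$. Let $B=B(P+r\nu(P),r)$, with $r$ small. Two configurations may occur.
\begin{enumerate}
\item $P_1>0$. A small disc of $\check\Om$ tangent to $\pa\check\Om$ at $P$ lies in $H$, hence in $\Om$ by \eqref{cap}. So it is a disc of the form $B$, and $B\subset H$.
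\item $P_1=0$. The chords shrink to $P$, so the tangent to $\pa\Om$ at $P$ is horizontal, and $B=\check B$.
\end{enumerate}
In both configurations, $B\subset\Om\cap\check\Om$ for all small $r$.

Set $w(x)=u(x)-u(\check x)$. This function is continuous, compactly supported and odd in $x_1$, and $Lw=0$ in $\Om\cap\check\Om$.

\emph{It suffices to show that $w\equiv0$.} Indeed, $\Om=\{u>0\}$ is then equal to $\check\Om$. All midpoints of chords then lie on $\pa H$, so each horizontal line carries at most one chord. As the direction is arbitrary, $\Om$ is convex and has an axis of symmetry in every direction. These axes pass through its centroid, so $\Om$ is invariant under rotations about that point, and is a disc.

\subsection{Sign of $w$}

We claim that $w\ge0$ in $H$. On $H\setminus\check\Om$ we have $w=u\ge0$, and $w=0$ on $\pa H$. A negative minimum of $w$ over $\overline H$ would thus be reached at some $x\in\check\Om\cap H$, where $Lw(x)=0$ by \eqref{cap}. Since $|x-y|<|x-\check y|$ for $y\in H$, formula \eqref{PV} would give
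$$
0=\PV\int_H\Big(\frac{w(x)-w(y)}{|x-y|^3}+\frac{w(x)+w(y)}{|x-\check y|^3}\Big)dy\le\int_H\frac{2w(x)}{|x-\check y|^3}\,dy<0 .
$$
This proves the claim.

\subsection{Contradictory bounds on $w$}

We assume that $w\not\equiv0$, and treat both configurations with the same two bounds.

\subsubsection*{Lower bound}

\begin{proposition}\label{prop:lower}
If $r$ is small enough, there is $c>0$ such that
$$
w(x)\ge c\,x_1\sqrt{\om(x)}\qquad\text{for all }x\in B\cap H .
$$
\end{proposition}

\begin{proof}
Apply \eqref{riesz} to $w$, with $\lambda=0$, and let $E=H\setminus B$. The center of $B$ lies in $\overline H$, so $0\le-\om(y)\le-\om(\check y)$ for $y\in E$. As $w$ is odd and nonnegative in $H$, the contribution of $E\cup\check E$ to the integral is at least
$$
\int_E\frac{w(y)}{\sqrt{-\om(y)}}\Big(\frac1{|x-y|^2}-\frac1{|x-\check y|^2}\Big)dy\ \ge\ \frac{4x_1}{M^5}\int_Ey_1w(y)\,dy .
$$
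Here $M=\diam(\Om\cup\check\Om)$, and we used $|x-\check y|^2-|x-y|^2=4x_1y_1$. As $r\to0$, the last integral tends to $\int_Hy_1w>0$.

In configuration 2, $E\cup\check E$ is all of $B^c$, up to a null set. In configuration 1, there remains the disc $\check B$. It stays away from $B$ as $r\to0$, so its contribution is $O(r^2)$ uniformly in $x\in B$. This is negligible, because $x_1\ge P_1/2$ on $B$.
\end{proof}

We fix such $r$ and $c$.

\subsubsection*{Upper bound}

By Proposition \ref{prop:exp} and \eqref{over}, there is a constant $K$ such that
\begin{equation}\label{upper}
|u-c_0\sqrt d|\le Kd^{3/2}\qquad\text{in $\Om$, near }\pa\Om .
\end{equation}

In configuration 1, take $x=P+\delta\nu(P)$ with $\delta\to0^+$. Then $d(x)=d(\check x)=\delta$, so $w(x)\le2K\delta^{3/2}$. But the lower bound is equivalent to $cP_1\sqrt{2r\delta}$, a contradiction.

In configuration 2, we may assume that $P=0$ and $\nu(P)=e_2$. Fix $m>0$ and take $x=(m\delta,\delta)$, which lies in $B\cap H$ for small $\delta>0$. Since $\na d=e_2$ along the normal, $\pa_2\na d(0)=0$. Hence $d(x)$ and $d(\check x)$ are both equal to
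$$
\delta+\tfrac12\pa_1^2d(0)\,m^2\delta^2+o(\delta^2),
$$
and their square roots differ by $o(\delta^{3/2})$. Also $\om(x)\sim2r\delta$. Proposition \ref{prop:lower} and \eqref{upper} now give
$$
c\,m\sqrt{2r}\ \le\ \limsup_{\delta\to0^+}\frac{w(m\delta,\delta)}{\delta^{3/2}}\ \le\ 2K .
$$
The constants $c$, $r$ and $K$ do not depend on $m$, so this fails for large $m$.

Therefore $w\equiv0$, and Theorem \ref{thm:serrin} is proved. \qed

\begin{remark}
The proof of Theorem \ref{thm:serrin} applies to $(-\Delta)^\alpha u=1$ in a bounded $\mathcal C^2$ open subset of $\R^N$, for $0<\alpha<1$ and $N\ge2$. Up to constants, \eqref{riesz} and \eqref{barrier} hold with powers $\alpha$ instead of square roots, and with $|x-y|^N$ instead of $|x-y|^2$. The right side of \eqref{measure} becomes $C|y|^N(1-2rz_N)^{-\alpha}dz$, and the inner integral in \eqref{strip} becomes
$$
\int_{\R^{N-1}}\Big(\frac{\delta}{(1+|z'|)^N}+\frac{\delta^2|z'|^{2-N}}{1+\delta^2|z'|^2}\Big)dz'=C\delta .
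$$
In Proposition \ref{prop:lower}, one uses $|x-y|^{-N}-|x-\check y|^{-N}\ge2NM^{-N-2}x_1y_1$. The rest changes only in the exponents. Thus the hypothesis $u/d^\alpha\in\mathcal C^1(\overline\Om)$ can be removed from \cite[Theorem 1.1]{FJ} for $N\ge2$.
\end{remark}

\end{document}
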